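# Formality for no-$k$-equal spaces and disks in a strip

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $k\ge 3$, we study the space of $n$ labeled points in the line of which no $k$ coincide. We prove that over any field it is formal if and only if $n\le k(k-1)$. Past this threshold it carries a nontrivial $k$-fold Massey product. It follows that the pure twin group on $n$ strands is virtually a right-angled Artin group only for $n\le 6$. We also prove that the configuration space of $n$ disks in a strip of width $2$ is formal if and only if $n\le 4$. For wider strips we obtain only a bound.

## 1. Introduction

The no-$k$-equal space $\operatorname{no}_k(n,\mathbb R)$ consists of the points of $\mathbb R^n$ in which no $k$ coordinates agree. A space is ***formal*** if its algebra of cochains is quasi-isomorphic to its cohomology ring. Over $\mathbb Q$, this says that the cohomology ring determines the rational homotopy type. We ask which of the spaces $\operatorname{no}_k(n,\mathbb R)$ are formal.

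Björner and Welker computed the homology of these spaces in [BW], and Baryshnikov found the cohomology ring in [Ba]. Dobrinskaya and Turchin extended both computations to points in $\mathbb R^d$ in [DT]. For $k=3$, Khovanov showed in [Kh] that the space is aspherical. Its fundamental group is the pure twin group $PT_n$, also called the planar pure braid group.

Less is known about formality. The configuration space of points in the plane is rationally formal [Ar], and so is the complement of any complex subspace arrangement with a geometric intersection lattice [FY], but some other arrangements are not [DS]. Miller found triple Massey products in the no-$3$-equal spaces of the plane [Mi]. González and León-Medina showed that for $d\ge 2$, the no-$3$-equal space of $\mathbb R^d$ is rationally formal exactly when $n\le 6$ [GL]. To our knowledge, the question has remained open for points in the line, and for $k\ge4$ no non-formal example was known in any dimension.

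Our method comes from Alpert's paper [Al]. There, discrete Morse theory gives a basis for the homology of $\operatorname{no}_k(n,\mathbb R)$ in which each cycle is a row of motionless points and *barriers*. A barrier is a cluster of $k$ points sweeping out a $(k-2)$-sphere, which the other points cannot pass. Alpert inserts new points between the barriers to prove representation stability. We instead remove the barriers one at a time, and follow what happens to a single extra point.

Where should formality fail? All homology lies in degrees divisible by $k-2$, and an $r$-fold Massey product lowers degree by $r-2$. So the shortest product that can be nontrivial has $k$ factors. Its degree is at least $(k-1)(k-2)$, which requires $k-1$ barriers, and hence $k(k-1)$ points. With exactly that many points, the rows of barriers lie on disjoint products of spheres, and nothing goes wrong. One more point can trade places with the points of a barrier, and the signed sum of all such trades does pass through the barrier. This is enough to destroy formality.

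**Theorem 5.1.** *Let $k\ge3$. Over any field, $\operatorname{no}_k(n,\mathbb R)$ is formal if and only if $n\le k(k-1)$. For $n>k(k-1)$, there are $k$ classes of degree $k-2$ whose Massey product is defined and does not contain zero.*

The groups $PT_n$ are right-angled Artin groups for $n\le6$ (see [MR]), and Naik, Nanda, and Singh conjectured that this holds for all $n$. Genevois disproved the conjecture in [Ge], showing that $PT_n$ is not even virtually such a group when $n=7$ or $n\ge11$. The case $k=3$ of our theorem gives a proof that includes $n=8,9,10$.

**Corollary 5.3.** *The group $PT_n$ has a right-angled Artin subgroup of finite index if and only if $n\le6$.*

Barriers also occur in $\operatorname{config}(n,w)$, the space of $n$ labeled unit-diameter disks in an infinite strip of width $w$, introduced in [AKM]. For $n\le w$ this space has the homotopy type of the configuration space of the plane, so it is rationally formal. We show that the formality does not persist.

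**Theorem 6.1.** *Over any field, $\operatorname{config}(n,2)$ is formal if and only if $n\le4$. For every integer $w\ge2$, the space $\operatorname{config}(n,w)$ is not formal when $n>w(w+1)$.*

In Section 2 we recall the barrier basis and construct our cohomology classes. In Section 3 we give one test that rules out formality and one that guarantees it. In Section 4 we carry out the main computation. Sections 5 and 6 prove the theorems, and Section 7 describes what we have not settled.

## 2. Barriers and walls

In this section we describe a cell complex for the no-$k$-equal space, along with explicit cycles and cocycles on it. Throughout the paper, coefficients lie in a fixed field $\mathbb F$. We fix $k\ge3$ and write $e=k-2$.

Let $S$ be a finite set of positive integers, called labels. The faces of the permutohedron $\Pi(S)$ are indexed by the ordered partitions $Q_1\,|\,\cdots\,|\,Q_r$ of $S$ into nonempty ***blocks***, and such a face is the product $\Pi(Q_1)\times\cdots\times\Pi(Q_r)$. A block with one label is a ***singleton***. Let $D(S)$ be the subcomplex in which every block has at most $k-1$ labels. It is connected. We abbreviate $D(\{1,\dots,n\})$ to $D$. This is the complex $\operatorname{desc}(n,k-1)$ of [Al], and it is homotopy equivalent to $\operatorname{no}_k(n,\mathbb R)$ by [Al, Theorem 2.2].

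Let $\operatorname{sgn}(Q_1,\dots,Q_r)$ be the sign of the permutation obtained by listing the blocks in turn, each in increasing order. We use the standard product orientations, for which
$$\partial Q=\sum_{Q=Q'\sqcup Q''}(-1)^{|Q'|}\operatorname{sgn}(Q',Q'')\;Q'\,|\,Q'',\qquad \partial(f\,|\,g)=\partial f\,|\,g+(-1)^{\dim f}f\,|\,\partial g. \tag{1}$$
Here $Q'$ and $Q''$ are nonempty. The signs in [Al] differ from these only by reorienting cells.

If $|A|=k$, then $D(A)$ is the boundary of $\Pi(A)$, a sphere of dimension $e$. We call its fundamental cycle $Y_A=\partial A$ a ***barrier***. A ***torus*** is a concatenation of barriers and singletons with disjoint labels. It is the fundamental cycle of a subcomplex that is a product of $e$-spheres. The ***position*** of a barrier in a torus is the number of labels to its left.

**Theorem 2.1** ([Al, Theorem 4.3]). *The homology of $D(S)$ has a basis consisting of those tori in which each singleton factor is greater than the least label of the next factor, if there is one.*

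In particular, $H_j(D(S))=0$ unless $j=te$ for an integer $t\le |S|/k$, and $H_{te}(D(S))$ is spanned by tori with $t$ barriers.

To ***freeze*** a barrier is to replace it by a row of singletons with the same labels. The order of the row does not affect the homology class, because $D(A)$ is connected. Let $a\in H^e(D)$, and let $T$ be a torus with barriers $Y_1,\dots,Y_t$. Write $a(Y_i)$ for the value of $a$ on the cycle obtained by freezing all barriers except $Y_i$. By the Künneth formula, $a$ restricts on the product of spheres to $\sum_i a(Y_i)\sigma_i$, where $\sigma_i$ is dual to the $i$th sphere. Therefore
$$a\frown T=\sum_i\pm\, a(Y_i)\cdot(T\text{ with }Y_i\text{ frozen}), \tag{2}$$
where the signs depend only on the dimensions of the factors.

Next we define cocycles, which are those of [Ba] in cellular form. Let $P$ be a set of $k-1$ labels, and let $I$ be a set of labels disjoint from $P$. The ***wall*** $\beta(I,P)$ is the $e$-cochain equal to $1$ on each cell that has $P$ as its only non-singleton block and $I$ as the set of labels to the left of $P$. It is $0$ on all other cells.

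**Lemma 2.2.** *The wall $\beta(I,P)$ is a cocycle. Consider a torus $L\,|\,Y_A\,|\,R$, where $L$ and $R$ are rows of singletons. The wall vanishes on it unless $A=P\cup\{x\}$ for some $x$. In that case its value is $\operatorname{sgn}(x,P)$ if $I=L$, is $-\operatorname{sgn}(x,P)$ if $I=L\cup\{x\}$, and is $0$ otherwise.*

*Proof.* Suppose that an $(e+1)$-cell has a face on which the wall is nonzero. The block $P$ cannot be enlarged in $D$, so the cell comes from merging two singletons of that face. Splitting them apart in the two possible ways gives two faces with opposite signs, and with the same labels to the left of $P$. No other face has $P$ as a block. Thus the wall is a cocycle.

The cycle $Y_A$ involves the block $P$ only if $A=P\cup\{x\}$. By (1), the terms involving it are then $\operatorname{sgn}(x,P)\,(P\,|\,x-x\,|\,P)$. ∎

Now suppose that $n\ge k(k-1)+1$. For $0\le j\le k$ let $G_j=\{1,\dots,j(k-1)+1\}$, and for $j\ge1$ let $P_j=G_j\setminus G_{j-1}$. The classes for our Massey product are
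$$a_j=\sum_{|I|\le (j-1)(k-1)}[\beta(I,P_j)]\in H^e(D),\qquad 1\le j\le k.$$

**Lemma 2.3.** *The value of $a_j$ on a barrier $Y_A$ is $\operatorname{sgn}(x,P_j)$ if $A=P_j\cup\{x\}$ and the barrier has position $(j-1)(k-1)$. Otherwise it is $0$. Moreover, $a_ja_{j+1}=0$ for all $j<k$.*

*Proof.* Suppose that $A=P_j\cup\{x\}$ and the barrier has position $\ell$. By Lemma 2.2, the contributing walls have $|I|=\ell$ and $|I|=\ell+1$, and their values are opposite. The sum defining $a_j$ includes exactly one of them only when $\ell=(j-1)(k-1)$. This proves the first claim.

A barrier has $k$ labels, so no torus has two barriers whose positions differ by $k-1$. Thus on every torus at least one of $a_j$ and $a_{j+1}$ restricts to zero. Tori span the homology, so $a_ja_{j+1}=0$. ∎

## 3. Testing a space for formality

This section contains the general algebra that we need. We call $X$ formal if the singular cochains $C^*(X)$ and the ring $H^*(X)$ are joined by a zigzag of quasi-isomorphisms of differential graded algebras. Equivalently, there is an $A_\infty$ quasi-isomorphism $H^*(X)\to C^*(X)$. For connected $X$ and $\mathbb F=\mathbb Q$, this agrees with formality in the sense of Sullivan [Sa].

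Write $\bar a=(-1)^{1+|a|}a$. A ***complete system*** for classes $a_1,\dots,a_r$ is a family of cochains $a_{ij}$, for $1\le i\le j\le r$, such that $a_{ii}$ is a cocycle representing $a_i$ and
$$da_{ij}=\sum_{p=i}^{j-1}\bar a_{ip}\,a_{p+1,j}. \tag{3}$$
The Massey product $\langle a_1,\dots,a_r\rangle$ is defined when these equations can be solved for all $(i,j)\ne(1,r)$. It contains zero exactly when a complete system exists.

**Lemma 3.1.** *Suppose that the classes $a_1,\dots,a_r\in H^*(X)$ satisfy $a_ja_{j+1}=0$ for all $j<r$, and have no complete system. Then neither $X$ nor any space that retracts onto $X$ is formal.*

*Proof.* Quasi-isomorphisms preserve Massey products [Ma, Theorem 1.5]. In the algebra $H^*(X)$ with zero differential, we get a complete system by taking $a_{ij}=0$ for $i<j$. So $X$ is not formal. If a space retracts onto $X$, the same argument applies to the pulled-back classes, since a complete system for them would restrict to one on $X$. ∎

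We will rule out complete systems by letting them act on singular chains. We use the sign convention in which the cap product, written $a\cdot y$, makes the chains a left differential graded module over the cochains. Note that if $y$ is supported in a subspace, then so is $a\cdot y$.

**Lemma 3.2.** *Let $(a_{ij})$ be a complete system, and let $y_1,\dots,y_r$ be chains. Put $c_m=\sum_{p\ge m}\bar a_{mp}\cdot y_p$ and $c_{r+1}=0$. Then*
$$\partial c_m=\sum_{p\ge m}a_{mp}\cdot(c_{p+1}-\partial y_p).$$

*Proof.* The Leibniz rule gives $\partial(\bar a\cdot y)=d\bar a\cdot y-a\cdot\partial y$. Equation (3) gives $d\bar a_{mp}=\sum_{s=m}^{p-1}a_{ms}\,\bar a_{s+1,p}$. Substitute, and collect the terms that begin with $a_{ms}$. ∎

For the positive direction we use a relative form of Kadeishvili's inductive construction [Ka].

**Lemma 3.3.** *Let $e\ge1$, and let $X$ be a connected finite complex with $H^j(X)=0$ unless $e$ divides $j$. Let $U$ be a subcomplex, possibly empty, whose components are products of $e$-spheres. If $H^j(X,U)=0$ for all $j>e^2$, then $X$ is formal.*

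*Proof.* Let $H=H^{>0}(X)$. It suffices to construct linear maps $f_r\colon H^{\otimes r}\to C^*(X)$ of degree $1-r$, such that $f_1$ chooses representing cocycles and $df_r=\Phi_r$ for $r\ge2$. Here
$$\Phi_r(h_1,\dots,h_r)=\sum_i\pm f_i(h_1,\dots,h_i)\,f_{r-i}(h_{i+1},\dots,h_r)+\sum_i\pm f_{r-1}(h_1,\dots,h_ih_{i+1},\dots,h_r),$$
with the usual signs for an $A_\infty$ morphism. If the earlier equations hold, then $\Phi_r$ takes values in cocycles.

The space $U$ is formal. So there are maps $g_r\colon H^{\otimes r}\to C^*(U)$ satisfying the same equations, with $g_1$ inducing the restriction map on cohomology. We construct $f_r$ so that it restricts to $g_r$. For $f_1$ this is possible because $C^*(X)\to C^*(U)$ is surjective, so we can correct any representing cocycle by a coboundary.

For $r\ge2$, extend $g_r$ arbitrarily to a map $\tilde g_r$ into $C^*(X)$. On a homogeneous basis tensor, $\Phi_r-d\tilde g_r$ is a relative cocycle. We can correct $\tilde g_r$ to the desired $f_r$ provided that its class $o\in H^j(X,U)$ vanishes. The degree is $j=se-r+2$ for some integer $s\ge r$. There are three cases.

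- If $r\ge e+1$, then $j\ge r(e-1)+2\ge e^2+1$, so $o=0$ by hypothesis.
- If $3\le r\le e$, then neither $j$ nor $j-1$ is divisible by $e$. Thus $H^j(X)=0$ and $H^{j-1}(U)=0$, so $o=0$.
- If $r=2\le e$, then $H^{j-1}(U)=0$, so $H^j(X,U)$ injects into $H^j(X)$. The image of $o$ is $\pm(h_1h_2-h_1h_2)=0$. ∎

## 4. Moving a singleton past the barriers

In this section we assume that $n\ge k(k-1)+1$, and we prove that the classes $a_1,\dots,a_k$ of Section 2 have no complete system. We begin with a row consisting of one singleton and $k-1$ barriers. At each step we freeze the last barrier, move one of its labels to the front of the row, and add that label to the first block.

To move a label we sum over all labelings, with signs. Consider words in letters $v_1,v_2,\dots$ and $\eta$, where $v_i$ has size $i$ and $\eta$ has size $k$. Given a word with $r$ letters and a label set $G$ of the same total size, we form a chain as follows. Sum over the ordered partitions $(Q_1,\dots,Q_r)$ of $G$ with the sizes of the letters, with coefficient $\operatorname{sgn}(Q_1,\dots,Q_r)$. In each term, replace a letter $v_i$ by its block $Q$, and a letter $\eta$ by its barrier $Y_Q$. For instance, $v_1v_1(\{1,2\})=1\,|\,2-2\,|\,1$.

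By (1), the boundary acts on words as a derivation, with
$$\partial v_i=\sum_{a+b=i}(-1)^av_av_b,\qquad \eta=\partial v_k. \tag{4}$$
This is the algebra that resolves the residue field of $\mathbb F[x]/(x^k)$. Its link with no-$k$-equal spaces goes back to [PRW].

**Lemma 4.1.** *For every $t\ge0$ and every set $G$ of $tk+1$ labels, the cycles $\eta^tv_1(G)$ and $v_1\eta^t(G)$ are homologous up to sign in $D(G)$.*

*Proof.* In the full permutohedron we have $\partial v_{k+1}=-v_1v_k+h+(-1)^kv_kv_1$, where $h$ involves only $v_2,\dots,v_{k-1}$. Applying $\partial$ again gives $\partial h=v_1\eta-(-1)^k\eta v_1$. The chains $\eta^ih\,\eta^{t-1-i}(G)$ lie in $D(G)$, and their boundaries move $v_1$ past one barrier at a time. ∎

Let $W_q\subseteq D$ be the subcomplex of cells whose first block has at most $q$ labels. Thus $W_0$ is empty and $W_{k-1}=D$. For $1\le q\le k-1$, the relative chain complex splits according to the first block $Q$, giving
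$$H_j(W_q,W_{q-1})=\bigoplus_{|Q|=q}H_{j-q+1}\bigl(D(\{1,\dots,n\}\setminus Q)\bigr).$$
By Theorem 2.1, this vanishes unless $j\equiv q-1\pmod e$. Induction on $q$ gives
$$H_j(W_q)=0\quad\text{unless } j\equiv0,1,\dots,\text{ or }q-1\pmod e. \tag{5}$$

Let $\tau_m$ be the increasing row of singletons formed by the labels outside $G_m$. For $2\le m\le k$, set $q=k-m+1$ and define
$$E_m=v_q\eta^{m-1}(G_m)\,|\,\tau_m\ \in\ H_{(m-1)e+q-1}(W_q,W_{q-1}).$$
The sizes agree, because $q+(m-1)k=m(k-1)+1$.

**Lemma 4.2.** *For $2\le m\le k$ and $q=k-m+1$, we have*
$$a_m\frown E_m=\pm\,v_qv_1\eta^{m-2}(G_{m-1})\,|\,\tau_{m-1}\quad\text{in }H_*(W_q,W_{q-1}).$$
*If $m\ge3$, this is also, up to sign, the image of $E_{m-1}$ under the connecting map $H_*(W_{q+1},W_q)\to H_{*-1}(W_q,W_{q-1})$.*

*Proof.* Each term of $E_m$ is the product of a cell $Q$ with a torus. The cell is contractible, so formula (2) still computes the cap product.

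The last barrier has position $q+(m-2)k=(m-1)(k-1)$. By Lemma 2.3, it is the only barrier on which $a_m$ can be nonzero, and it contributes exactly when its label set is $P_m\cup\{x\}$ with $x\in G_{m-1}$. Since $x$ is less than every label of $P_m$, the value of $a_m$ is then $1$.

Freeze this barrier in increasing order. The labels of $P_m$ join $\tau_m$ to form $\tau_{m-1}$. They are the greatest labels of $G_m$ and come last, so deleting them does not change the sign of the partition. Therefore
$$a_m\frown E_m=\pm\, v_q\eta^{m-2}v_1(G_{m-1})\,|\,\tau_{m-1}.$$
Applying Lemma 4.1 to the labels of $G_{m-1}$ outside the first block proves the formula.

By (4), $\partial v_{q+1}$ is $(-1)^qv_qv_1$ plus terms whose first block is smaller than $q$. This proves the last claim. ∎

We can now run through the barriers from right to left.

**Lemma 4.3.** *The classes $a_1,\dots,a_k$ have no complete system.*

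*Proof.* Suppose that $(a_{ij})$ is a complete system. We construct singular chains $y_k,y_{k-1},\dots,y_2$ with the following properties, where $c_p$ is as in Lemma 3.2:

1. $y_p$ is supported in $W_{k-p+1}$, is a cycle relative to $W_{k-p}$, and represents $\pm E_p$.
2. $\partial y_p=c_{p+1}$.

To start, let $y_k$ be a cycle in $W_1$ representing $E_k$.

Suppose that $y_k,\dots,y_m$ have been constructed, and let $q=k-m+1$. By Lemma 3.2, the chain $c_m=\sum_{p\ge m}\bar a_{mp}\cdot y_p$ is a cycle. It is supported in $W_q$, and all of its terms with $p>m$ are supported in $W_{q-1}$. So, whatever the cochains $a_{mp}$ may be,
$$[c_m]\longmapsto\pm\,a_m\frown E_m\quad\text{under }H_*(W_q)\to H_*(W_q,W_{q-1}). \tag{6}$$

The dimension of $c_m$ is $(m-2)e+q-1$. If $m\ge3$, then $q\le e$, so (5) shows that $W_{q-1}$ has no homology in this dimension. The map in (6) is therefore injective. By Lemma 4.2, the class $[c_m]\in H_*(W_q)$ is the boundary of $\pm E_{m-1}$. Hence we can choose a representative $y_{m-1}$ of $\pm E_{m-1}$ with $\partial y_{m-1}=c_m$. This continues the construction.

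When we reach $m=2$, we have an $e$-cycle $c_2$. By (6) and Lemma 4.2, its image in $H_e(D,W_{k-2})$ is $\pm v_{k-1}v_1(G_1)\,|\,\tau_1$. The class $a_1$ is represented by the single wall $\beta(\emptyset,P_1)$, which vanishes on $W_{k-2}$. This wall is nonzero on exactly one term of that chain, namely $P_1\,|\,1\,|\,\tau_1$. Thus $a_1(c_2)=\pm1$.

On the other hand, Lemma 3.2 with $y_1=0$ gives $\partial c_1=a_{11}\cdot c_2$. This $0$-chain is a boundary, so its coefficients sum to zero, which means that $a_1(c_2)=0$. We have reached a contradiction. ∎

## 5. Formality for no-$k$-equal spaces

In this section we prove the main theorem and its consequence for twin groups.

**Theorem 5.1.** *Let $k\ge3$. Over any field, $\operatorname{no}_k(n,\mathbb R)$ is formal if and only if $n\le k(k-1)$. For $n>k(k-1)$, there are $k$ classes of degree $k-2$ whose Massey product is defined and does not contain zero.*

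The only case that needs further preparation is $n=k(k-1)$. For this $n$, let $U\subseteq D$ be the union of the subcomplexes $D(A_1)\times\cdots\times D(A_{k-1})$, where $\mathbf A=(A_1,\dots,A_{k-1})$ ranges over the ordered partitions of the labels into sets of size $k$. These subcomplexes are disjoint.

**Lemma 5.2.** *If $n=k(k-1)$, then $H^j(D,U)=0$ for all $j>e^2$.*

*Proof.* We have $e^2=(k-2)e$, and above this degree both $U$ and $D$ have homology only in degree $(k-1)e$. In that degree the inclusion induces an isomorphism, by Theorem 2.1. It remains to show that it induces an injection in degree $(k-2)e$.

In that degree, the homology of $U$ has a basis of tori $T(\mathbf A,i)$, obtained by freezing the $i$th barrier of $Y_{A_1}\,|\,\cdots\,|\,Y_{A_{k-1}}$. Write $I_j=A_1\cup\dots\cup A_{j-1}$, choose $x_j\in A_j$, and consider the product of walls
$$\gamma(\mathbf A,i)=\prod_{j<i}\bigl[\beta(I_j\cup\{x_j\},\,A_j\setminus\{x_j\})\bigr]\;\prod_{j>i}\bigl[\beta(I_j,\,A_j\setminus\{x_j\})\bigr].$$

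We restrict it to the component indexed by $\mathbf A'$. By Lemma 2.2 and a count of labels, the $j$th factor can be nonzero only on the $j$th barrier. For $j>i$, it is nonzero only if $I'_j=I_j$. For $j<i$, it is nonzero only if $I'_{j+1}=I_{j+1}$. So $\gamma(\mathbf A,i)$ vanishes on $T(\mathbf A',i')$ unless $i'=i$ and $\mathbf A'=\mathbf A$, and in that case its value is $\pm1$. The tori $T(\mathbf A,i)$ are therefore independent in $H_*(D)$. ∎

*Proof of Theorem 5.1.* If $n<k(k-1)$, then by Theorem 2.1 the complex $D$ has no cohomology above degree $e^2$, and Lemma 3.3 applies with $U$ empty. If $n=k(k-1)$, it applies by Lemma 5.2. In both cases $D$ is formal.

If $n>k(k-1)$, then Lemmas 2.3, 4.3, and 3.1 show that $D$ is not formal. To see that the Massey product is defined, solve (3) in order of increasing $j-i$. At each stage the right side is a cocycle. For $j-i=1$ it is exact by Lemma 2.3. For $2\le j-i\le k-2$, its degree is $(j-i+1)e-(j-i-1)$, which is not divisible by $e$, so it is again exact. ∎

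**Corollary 5.3.** *The group $PT_n$ has a right-angled Artin subgroup of finite index if and only if $n\le6$.*

*Proof.* The group is free for $n\le5$, and $PT_6$ is a free product of copies of $\mathbb Z$ and $\mathbb Z^2$; see [MR].

Let $n\ge7$, and take $k=3$ and $\mathbb F=\mathbb Q$. The triple product $\langle a_1,a_2,a_3\rangle$ is a coset $\mu+a_1H^1(D)+H^1(D)a_3$ that does not contain zero. Let $\pi\colon\widetilde D\to D$ be a connected cover of finite degree $N$. If the triple product of the classes $\pi^*a_j$ contained zero, we would have
$$\pi^*\mu=\pi^*a_1\cdot f+g\cdot\pi^*a_3$$
for some $f,g\in H^1(\widetilde D)$. Applying the transfer would give $N\mu\in a_1H^1(D)+H^1(D)a_3$, which is false.

Thus no finite cover of $D$ is formal. Since $D$ is aspherical [Kh], these covers are the classifying spaces of the finite-index subgroups of $PT_n$. But the classifying space of a right-angled Artin group is rationally formal [PS]. ∎

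## 6. Formality for disks in a strip

In this section we prove our second theorem. In the strip of width $2$ there is a smaller kind of barrier, and it makes formality fail sooner.

**Theorem 6.1.** *Over any field, $\operatorname{config}(n,2)$ is formal if and only if $n\le4$. For every integer $w\ge2$, the space $\operatorname{config}(n,w)$ is not formal when $n>w(w+1)$.*

By [AKM, Theorem 3.1], $\operatorname{config}(n,w)$ is homotopy equivalent to a complex $\operatorname{cell}(n,w)$. Its cells are ordered partitions into blocks of size at most $w$, together with an ordering of each block. The cells whose blocks are all in decreasing order form a copy of $D$ for $k=w+1$, and sorting the blocks is a retraction onto it (see the proof of [Al, Corollary 2.4]).

For $w=2$ this is a cube complex. We orient an edge with block $(x\ y)$ from $x\,|\,y$ to $y\,|\,x$. The edges $(x\ y)$ and $(y\ x)$ together form a loop, which we call a ***wheel***. The barriers $Y_A$ are hexagons. By [Al, Theorem 4.3], the homology has a basis consisting of the concatenations of singletons, wheels, and hexagons that satisfy one condition: a singleton followed by a singleton or a hexagon must be greater than the least label of that factor.

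**Lemma 6.2.** *There are classes $b_1,b_2,b_3\in H^1(\operatorname{cell}(5,2))$ with $b_1b_2=b_2b_3=0$ that have no complete system.*

*Proof.* Opposite edges of a square have the same two-element block and the same set of labels to its left. So any function of these data is a cocycle. We define three such functions, each zero on all edges not listed:

- $b_1$ is $1$ on edges whose first block is $(4\ x)$, with $x\le3$.
- $b_3$ is $1$ on edges whose last block is $(5\ y)$, with $y\le3$.
- $b_2$ is $1$ on edges with block $(1\ 2)$ and $-1$ on edges with block $(2\ 1)$, provided that at most one label lies to the left of the block.

The class $b_2$ vanishes on every wheel. As in Lemma 2.3, it vanishes on a hexagon unless the hexagon has position $1$. In a two-dimensional basis cycle, any hexagon is accompanied by a wheel, so it has position $0$ or $2$. Thus $b_2$ restricts to zero on all of these cycles, and $b_1b_2=b_2b_3=0$.

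Suppose that there is a complete system. By Dwyer's correspondence [Dw], it gives a homomorphism $\rho$ from the fundamental group to the upper unitriangular $4\times4$ matrices with $\rho_{i,i+1}=\pm b_i$. After conjugating by a diagonal matrix, we may take the signs to be positive.

Let $\gamma$ be the hexagon $4\,|\,Y_{\{1,2,3\}}\,|\,5$, for which $b_2(\gamma)=\pm1$. At each vertex $4\,|\,x\,|\,s\,|\,y\,|\,5$ of $\gamma$ there are two commuting loops, the wheel on $4,x$ and the wheel on $y,5$. Go once around $\gamma$, and carry these loops back to the starting vertex along the path traveled. Applying $\rho$ gives commuting matrices $F_i$ and $F_i'$, for $0\le i\le6$, with superdiagonals $(1,0,0)$ and $(0,0,1)$. Comparing the $(1,4)$ entries of $F_iF_i'$ and $F_i'F_i$ gives
$$(F_i)_{13}=-(F'_i)_{24}.$$

An edge of $\gamma$ either exchanges $s$ with $y$, or exchanges $x$ with $s$. In the first case the left wheel slides along it, so $F_{i+1}=F_i$. In the second case the right wheel does, so $F'_{i+1}=F'_i$. Either way, the entry $(F_i)_{13}$ does not change.

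However, $F_6=\rho(\gamma)F_0\,\rho(\gamma)^{-1}$, so $(F_6)_{13}=(F_0)_{13}-b_2(\gamma)$. This is a contradiction. ∎

*Proof of Theorem 6.1.* The statement for general $w$ follows from Lemmas 2.3, 4.3, and 3.1, because $\operatorname{cell}(n,w)$ retracts onto $D$.

Let $w=2$. For $n\ge5$, the map $\operatorname{config}(n,2)\to\operatorname{config}(5,2)$ that forgets disks has a section, which places the extra disks to the right of the others. So Lemmas 6.2 and 3.1 show that $\operatorname{config}(n,2)$ is not formal.

For $n\le4$ we use Lemma 3.3 with $e=1$. If $n\le3$, the complex is a connected graph and we take $U$ empty. If $n=4$, let $U$ be the union of the six disjoint products of two wheels. Their fundamental classes are the basis for $H_2(\operatorname{cell}(4,2))$. The group $H_1(U)$ has a basis of twelve cycles, each a wheel with two decreasing singletons on one side of it. These are distinct members of the basis for $H_1(\operatorname{cell}(4,2))$. Hence $H^j(\operatorname{cell}(4,2),U)=0$ for $j>1$, and the lemma applies. ∎

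## 7. Conclusion

We have not settled formality for points in higher dimensions. The following statement is known for $k=3$ by [GL], and we expect it to hold for all $k$.

**Conjecture 7.1.** *For all $d\ge2$ and $k\ge3$, the no-$k$-equal space of $n$ points in $\mathbb R^d$ is not rationally formal when $n$ is sufficiently large.*

There are two difficulties in adapting our proof. First, the classes $a_j$ are defined by counting the points to the left of a wall, and this count has no meaning in $\mathbb R^d$. Second, the homology is no longer confined to multiples of one degree, so there is no direct analogue of (5). For these reasons the threshold may differ from the one on the line.

For disks in a strip, Theorem 6.1 shows that the least $n$ at which rational formality fails lies between $w+1$ and $w(w+1)+1$. The upper bound uses only the barriers that come from the line, and for $w=2$ it gives $7$ where the true value is $5$. In wider strips there are wheels of many sizes, and two large wheels can block each other.

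**Question 7.2.** What is the least $n$ for which $\operatorname{config}(n,w)$ is not rationally formal? Is it bounded by a linear function of $w$?

Finally, the signed sums of Section 4 make sense for any finite Coxeter group, with the permutohedron replaced by the corresponding polytope. The analogue of $D$ keeps the faces whose Coxeter diagram has no component with $k-1$ or more nodes.

**Question 7.3.** For which finite Coxeter groups, and which $k$, is this complex formal?
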